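\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\Var}{{\rm Var}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Variance lower bounds for log-concave random polytopes]{A short proof of variance lower bounds for rotationally invariant log-concave random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pafis and Pandis bounded from below the variances of the intrinsic volumes and face numbers of random polytopes sampled from a rotationally invariant log-concave measure with full support. We give a short, self-contained proof of both bounds. An elementary reverse form of the Efron--Stein inequality reduces them to the effect of resampling one point. As a result, a single simplex replaces the separated family of simplices of B\'ar\'any and Vu, and no conditional independence argument is needed. The local change of an intrinsic volume is then obtained from Kubota's formula in a few lines.
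\end{abstract}

\maketitle

\section{Introduction}

The convex hull of a random sample is one of the basic models of stochastic geometry; see \cite{SW} for background. Given independent random vectors $X_1,X_2,\ldots$ with law $\mu$ on $\R^d$, $d\geq2$, write
\[
K_n^\mu:=\conv\{X_1,\ldots,X_n\}.
\]
We are concerned with the fluctuations of the intrinsic volumes $V_\ell(K_n^\mu)$, $1\leq\ell\leq d$, and of the face numbers $f_\ell(K_n^\mu)$, $0\leq\ell\leq d-1$.

For uniform points in a smooth convex body of positive curvature, variance lower bounds of the right order are due to Reitzner \cite{Rei} for the volume and the face numbers, and to B\'ar\'any, Fodor and V\'igh \cite{BFV} for all intrinsic volumes. In the Gaussian model, Hug and Reitzner \cite{HR} proved upper bounds. B\'ar\'any and Vu \cite{BV} matched them for the volume and the face numbers, and Calka and Yukich \cite{CY} showed that the rescaled variances converge. B\'ar\'any and Th\"ale \cite{BT} proved that the limits are positive for all intrinsic volumes. Grote \cite{Gro} treated generalized Gamma distributions.

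Recently, Pafis and Pandis \cite{PP} extended the Gaussian lower bounds to every rotationally invariant log-concave $\mu$ with full support. To state their results, let $f_\mu$ be the density of $\mu$, and for $t>0$ let $\rho_t$ be the radius of the ball $\{f_\mu\geq e^{-t}f_\mu(0)\}$. Fix $\kappa>0$ and levels $t_n\geq1$ such that the quantities
\[
r_n:=\rho_{t_n},\qquad h_n:=\rho_{t_n+1}-\rho_{t_n},\qquad a_n:=\sqrt{r_nh_n}
\]
satisfy
\begin{equation}\label{eq:level}
f_\mu(r_n)\,a_n^{d-1}h_n=\frac{\kappa}{n},\qquad n\geq1.
\end{equation}
Here $f_\mu(r)$ is the value of $f_\mu$ on the sphere of radius $r$. Such levels exist (see Section~\ref{sec:parameters}), and those of \cite[Lemma~3.3]{PP} are of this form. Any choice will do, and we regard it as fixed together with $\mu$.

\textbf{Our contribution.} We give a short proof of the two theorems of \cite{PP}, with the same hypotheses and the same ranges of $n$ and $\ell$. The first is the main result of that paper.

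\begin{theorem}\label{thm:volumes}
Suppose that $\mu$ is a rotationally invariant log-concave probability measure on $\R^d$ with full support, and that $1\leq\ell\leq d$. There is $C(\mu,d,\ell)>0$ such that
\[
\Var\bigl(V_\ell(K_n^\mu)\bigr)\geq C(\mu,d,\ell)\,r_n^{2\ell-(d+3)/2}\,h_n^{(d+3)/2}\qquad\text{for all } n\geq d+1.
\]
\end{theorem}

\begin{theorem}\label{thm:faces}
For $\mu$ as above and $0\leq\ell\leq d-1$, there is $C(\mu,d,\ell)>0$ such that
\[
\Var\bigl(f_\ell(K_n^\mu)\bigr)\geq C(\mu,d,\ell)\,r_n^{(d-1)/2}\,h_n^{-(d-1)/2}\qquad\text{for all } n\geq d+2.
\]
\end{theorem}

As observed in \cite{PP}, the theorems specialize as follows. The case $p=2$ gives the bounds of \cite{BT,BV}.

\begin{corollary}\label{cor:p}
Let $p\geq1$ and let $\mu$ have density proportional to $e^{-\|x\|_2^p/p}$. Then, for $n$ and $\ell$ in the above ranges and some $c=c(p,d,\ell)>0$,
\[
\Var\bigl(V_\ell(K_n^\mu)\bigr)\geq c\,(\log n)^{\frac{2\ell}{p}-\frac{d+3}{2}},\qquad
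\Var\bigl(f_\ell(K_n^\mu)\bigr)\geq c\,(\log n)^{\frac{d-1}{2}}.
\]
\end{corollary}

The proofs in \cite{BT,BV,PP} place many small simplices along a sphere and show that they do not interfere with each other. After a suitable conditioning, the functional splits into independent local terms, and the variance of each term has to be estimated. For intrinsic volumes, this last step involves estimates for subspaces that make a small angle with a given direction.

We replace this scheme by Lemma~\ref{lem:coins}. Give each of the first $\lfloor n/2\rfloor$ points an independent substitute. By Bessel's inequality, the variance is at least of order $n\tau^2$ times the probability that substituting the first point lowers the functional by at least $\tau$, \emph{whichever of the other substitutions are made}. This event occurs when the first point is stacked on a facet spanned by points that have no substitute, while its own substitute is hidden inside the polytope. Thus one simplex suffices, and we obtain it by perturbing a fixed simplex that depends only on $d$. The estimates on small angles also disappear: a fixed proportion of the points $y$ of the simplex are gained by the projection onto \emph{every} subspace containing $y$.

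Several ingredients are borrowed. The simplex near the sphere and the comparison of a stacked point with a hidden one come from \cite{BV,PP,Rei}, and we use the shadow of a facet as in \cite{PP}. Our rescaling is an affine version of the parabolic scaling in \cite{CY}, where Kubota's formula is also rewritten as an integral over points. Lemma~\ref{lem:coins} combines two classical devices: the first-order projection of Hoeffding \cite{Hoe}, and the representation of random variables by coin tosses, familiar from anti-concentration (see \cite{AGKW}). Related lower bounds for Poisson functionals, in terms of the effect of adding points, are due to Last, Peccati and Schulte \cite{LPS} and to Schulte and Trapp \cite{ST}. The latter requires an upper bound on second-order differences, which we do not need. No result of these papers is used below.

\section{Notation and background}

We write $B_2^d$ for the Euclidean unit ball, $\omega_d$ for its volume, and $B(p,\delta)$ for the open ball with centre $p$ and radius $\delta$. Constants denoted by $c,C$, and those implicit in $\lesssim$, $\gtrsim$, $\asymp$, are positive and may depend on $\mu,d,\ell$, but not on $n$.

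By Borell's theorem \cite{Bor}, a measure $\mu$ as in Theorem~\ref{thm:volumes} has a log-concave density. Hence
\[
f_\mu(x)=f_\mu(0)e^{-\phi(\|x\|_2)},
\]
where $\phi:[0,\infty)\to[0,\infty)$ is continuous, convex, non-decreasing and unbounded, with $\phi(0)=0$. In particular, $\mu$ has moments of all orders, and the variances considered here are finite.

Let $\nu_{d,\ell}$ be the Haar probability measure on the Grassmannian $G_{d,\ell}$, and let $P_L$ be the orthogonal projection onto $L$. The intrinsic volumes are continuous in the Hausdorff metric, and Kubota's formula \cite[(6.11)]{SW} states that
\begin{equation}\label{eq:kubota}
V_\ell(K)=\binom{d}{\ell}\frac{\omega_d}{\omega_\ell\,\omega_{d-\ell}}\int_{G_{d,\ell}}\vol_\ell(P_LK)\,d\nu_{d,\ell}(L)
\end{equation}
for compact convex $K$. The average over $L$ of the uniform probability measures on $S^{d-1}\cap L$ is rotationally invariant, so it is the uniform measure on $S^{d-1}$. Polar coordinates in $L$ and in $\R^d$ therefore give, for Borel sets $U$,
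\begin{equation}\label{eq:polar}
\int_{G_{d,\ell}}\vol_\ell(U\cap L)\,d\nu_{d,\ell}(L)=\frac{\ell\omega_\ell}{d\omega_d}\int_U\|y\|_2^{\ell-d}\,dy.
\end{equation}

A point is \emph{beneath} a facet $F$ of a $d$-polytope $Q$ if it lies strictly on the same side of ${\rm aff}(F)$ as the interior of $Q$, and \emph{beyond} $F$ if it lies strictly on the other side. Suppose that $F$ is a simplex and that $z$ is beyond $F$ and beneath all other facets. We then say that $z$ is \emph{stacked} on $Q$. In this case the boundary of $\conv\{z,Q\}$ arises from that of $Q$ by removing $F$ and adding the pyramids with apex $z$ over the faces of $F$ other than $F$, the empty face included \cite[Theorem~5.2.1]{Gru}. So $f_\ell$ grows by $\binom d\ell$ if $\ell\leq d-2$, and by $d-1$ if $\ell=d-1$. In all cases,
\begin{equation}\label{eq:stack}
f_\ell(\conv\{z,Q\})-f_\ell(Q)\geq1.
\end{equation}

\section{The parameters and auxiliary estimates}\label{sec:parameters}

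The map $t\mapsto\rho_t$ is the inverse of $\phi$ on $\{\phi>0\}$, so it is continuous and strictly increasing. Since $\phi$ is convex and $\phi(0)=0$, the ratio $\rho_t/t$ is non-increasing. Hence
\begin{equation}\label{eq:rho}
0<\rho_{t+1}-\rho_t\leq\rho_t\leq t\rho_1,\qquad t\geq1.
\end{equation}
As a function of the level $t\geq1$, the left side of \eqref{eq:level} is thus positive, continuous and at most $f_\mu(0)e^{-t}(t\rho_1)^d$, which tends to $0$. By the intermediate value theorem, levels $t_n$ exist for every sufficiently small $\kappa$.

\begin{remark}
In Corollary~\ref{cor:p} we have $\rho_t=(pt)^{1/p}$, so $h_n/r_n\asymp1/t_n$. Then \eqref{eq:level} gives $e^{-t_n}t_n^{d/p-(d+1)/2}\asymp1/n$, whence $t_n\asymp\log n$. The corollary follows by substitution in the theorems.
\end{remark}

From now on we write $r,h,a$ for $r_n,h_n,a_n$. By \eqref{eq:rho}, $0<h\leq r$.

\begin{lemma}\label{lem:mass}
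\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Every Borel set $U\subseteq(r+h)B_2^d$ satisfies $\mu(U)\gtrsim\vol_d(U)/(na^{d-1}h)$.
\item[{\rm (ii)}] Every half-space $H$ disjoint from $rB_2^d$ satisfies $\mu(H)\lesssim1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(r+h)B_2^d$ the density is at least $e^{-1}f_\mu(r)$, so (i) follows from \eqref{eq:level}.

For (ii), rotate $H$ into $\{x_d\geq r\}$. Since $\phi(r+h)=\phi(r)+1$, convexity gives $\phi(r+jh)\geq\phi(r)+j$ for $j=0,1,2,\ldots$. For $j\geq1$, consider the points of $H$ with $r+(j-1)h\leq\|x\|_2\leq r+jh$. There the density is at most $e^{1-j}f_\mu(r)$. These points lie in a cylinder of height $jh$ and radius $\sqrt{(r+jh)^2-r^2}\leq2ja$. Consequently,
\[
\mu(H)\leq\sum_{j\geq1}e^{1-j}f_\mu(r)\,\omega_{d-1}(2ja)^{d-1}jh\lesssim f_\mu(r)a^{d-1}h=\frac\kappa n.\qedhere
\]
\end{proof}

We turn to the variance inequality. Let $\Psi$ be one of the functionals $V_\ell$, $f_\ell$. Put $k=\lfloor n/2\rfloor$, and let $X_1',\ldots,X_k'$ be further independent points with law $\mu$. For $\sigma\in\{-1,1\}^k$ set
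\[
X_i^\sigma=\begin{cases}X_i'&\text{if } i\leq k\text{ and }\sigma_i=-1,\\ X_i&\text{otherwise,}\end{cases}
\qquad\quad Q_\sigma=\conv\{X_2^\sigma,\ldots,X_n^\sigma\}.
\]
Note that $Q_\sigma$ does not depend on $\sigma_1$.

\begin{lemma}\label{lem:coins}
For $\tau>0$, let $A_\tau$ be the event that
\[
\Psi(\conv\{X_1,Q_\sigma\})-\Psi(\conv\{X_1',Q_\sigma\})\geq\tau\qquad\text{for every }\sigma\in\{-1,1\}^k.
\]
Then $\Var\bigl(\Psi(K_n^\mu)\bigr)\geq\frac14k\tau^2\,\P(A_\tau)$.
\end{lemma}

\begin{proof}
Let $g(\sigma)=\Psi(\conv\{X_1^\sigma,\ldots,X_n^\sigma\})-\E\Psi(K_n^\mu)$. For each $\sigma$ we have $\E g(\sigma)^2=\Var(\Psi(K_n^\mu))$. The coordinates $\sigma_1,\ldots,\sigma_k$ are orthonormal for the uniform measure on $\{-1,1\}^k$, so Bessel's inequality gives
\[
2^{-k}\sum_\sigma g(\sigma)^2\geq\sum_{i=1}^k\widehat g_i^{\,2},\qquad\text{where }\ \widehat g_i=2^{-k}\sum_\sigma\sigma_ig(\sigma).
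\]
Permuting the pairs $(X_i,X_i')$ shows that the $\widehat g_i$ have the same distribution. Taking expectations, we get $\Var(\Psi(K_n^\mu))\geq k\,\E\widehat g_1^{\,2}$. Finally, pairing the sign vectors that differ only in $\sigma_1$ shows that $\widehat g_1\geq\tau/2$ on $A_\tau$.
\end{proof}

\section{The geometric construction}

Write the points of $\R^d$ as $(v,s)\in\R^{d-1}\times\R$, and consider the affine map
\[
T(v,s)=(av,\,r+hs).
\]
It multiplies volumes by $a^{d-1}h$. Since $a^2=rh$,
\begin{equation}\label{eq:inner}
\langle T(v,s),T(v',s')\rangle=r^2+rh\bigl(\langle v,v'\rangle+s+s'\bigr)+h^2ss'.
\end{equation}
Let $w_1,\ldots,w_d\in\R^{d-1}$ be unit vectors forming a regular simplex centred at $0$, so that $\langle w_i,w_j\rangle=-1/(d-1)$ for $i\neq j$. With $\eta=d^{-2}$, set
\[
p_0=(0,3\eta),\qquad p_j=(w_j,\eta)\quad(1\leq j\leq d),\qquad p_*=(0,2\eta),
\]
and let $U_j=T(B(p_j,\delta))$ for $j\in\{0,\ldots,d,*\}$, where $\delta$ is chosen in the next lemma. Given $z_j\in U_j$, $0\leq j\leq d$, define the base $F$ and its shadow $S$ by
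\[
F=\conv\{z_1,\ldots,z_d\},\qquad S=S(z_0,\ldots,z_d)=\{z_0+\lambda(w-z_0):w\in F,\ \lambda\geq1\}.
\]

\begin{lemma}\label{lem:simplex}
There is $\delta>0$, depending only on $d$, such that the following hold for all $n$ and all choices of $z_j\in U_j$, $0\leq j\leq d$.
\begin{enumerate}
\item[{\rm (i)}] The sets $U_0,\ldots,U_d,U_*$ lie in $(r+h)B_2^d\cap\{x_d>r\}$.
\item[{\rm (ii)}] The points $z_0,\ldots,z_d$ are affinely independent, and $S$ is an intersection of $d+1$ closed half-spaces, each containing $rB_2^d$.
\item[{\rm (iii)}] Every $y\in U_*$ lies in $\conv\{z_0,\ldots,z_d\}$ and satisfies $\langle z_j,y\rangle<\|y\|_2^2$ for $1\leq j\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following conditions on points $q_j=(v_j,s_j)$, $j\in\{0,\ldots,d,*\}$.
\begin{enumerate}
\item[(a)] For all $j$, we have $s_j>0$ and $\|v_j\|_2^2+2s_j<2$.
\item[(b)] The points $q_0,\ldots,q_d$ span a $d$-simplex with $q_*$ in its interior.
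\item[(c)] For $0\leq j\leq d$, the facet opposite to $q_j$ lies in a graph $s=\alpha_j+\langle b_j,v\rangle$ with $\alpha_j>\|b_j\|_2^2/2$. The vertex $q_j$ is strictly above this graph if $j=0$, and strictly below it otherwise.
\item[(d)] For $1\leq j\leq d$, we have $s_*>s_j$ and $\langle v_*,v_*-v_j\rangle+s_*-s_j>0$.
\end{enumerate}
They hold for $q_j=p_j$. Indeed, (a), (b) and (d) are immediate, as $\eta\leq1/4$. In (c) we have $\alpha_0=\eta$ and $b_0=0$, while for $j\geq1$ we have $\alpha_j=3\eta$ and $b_j=2\eta(d-1)w_j$, so that $\|b_j\|_2^2/2<2\eta$. The conditions are open and involve neither $n$ nor $\mu$. Hence there is $\delta=\delta(d)>0$ such that they hold whenever $q_j\in B(p_j,\delta)$ for all $j$. Now write $z_j=Tq_j$ and $y=Tq_*$.

By (a) we have $0<s_j<1$, and \eqref{eq:inner} gives $\|Tq_j\|_2^2<r^2+2rh+h^2$. This proves (i).

By (b), the points $z_0,\ldots,z_d$ are affinely independent. In the barycentric coordinates $\beta_0,\ldots,\beta_d$ that they define, $S=\{\beta_0\leq0,\ \beta_1\geq0,\ldots,\beta_d\geq0\}$. By (c), these $d+1$ half-spaces are the images under $T$ of the sets $\{s\leq\alpha_j+\langle b_j,v\rangle\}$. If $T(v,s)\in rB_2^d$, then $\|v\|_2^2+2s\leq0$ by \eqref{eq:inner}, and so
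\[
s\leq-\tfrac12\|v\|_2^2\leq\tfrac12\|b_j\|_2^2+\langle b_j,v\rangle<\alpha_j+\langle b_j,v\rangle.
\]
This proves (ii). The first part of (iii) follows from (b). For the second, \eqref{eq:inner}, (a) and (d) give
\[
\langle y,y-z_j\rangle=rh\bigl(\langle v_*,v_*-v_j\rangle+s_*-s_j\bigr)+h^2s_*(s_*-s_j)>0.\qedhere
\]
\end{proof}

Let $z_0\in U_0$ and let $Q$ be a $d$-polytope with no facet hyperplane through $z_0$. We call the pair $(z_0,Q)$ \emph{admissible} if $F\subseteq Q\subseteq S$ for some choice of $z_j\in U_j$, $1\leq j\leq d$. The next proposition reduces both theorems to deterministic statements about such pairs.

\begin{proposition}\label{prop:reduction}
There is $n_0=n_0(\mu,d)$ with the following property. If $n\geq n_0$, $\tau>0$, and $\Psi(\conv\{z_0,Q\})-\Psi(Q)\geq\tau$ for every admissible pair $(z_0,Q)$, then
\[
\Var\bigl(\Psi(K_n^\mu)\bigr)\gtrsim\tau^2\,(r/h)^{(d-1)/2}.
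\]
\end{proposition}

\begin{proof}
Condition on $X_1=z_0$, where $z_0=T(0,s)$ and $|s-3\eta|<\delta$. For $I=\{i_1<\cdots<i_d\}\subseteq\{k+1,\ldots,n\}$, let $E_I$ be the event that $X_{i_j}\in U_j$ for $1\leq j\leq d$, and that all the remaining points among $X_2,\ldots,X_n,X_2',\ldots,X_k'$ lie in
\[
S(z_0,X_{i_1},\ldots,X_{i_d})\cap\{x_d\leq r\}.
\]
The events $E_I$ are disjoint, because on $E_I$ the points $X_i$, $i\in I$, are the only ones in this list with last coordinate greater than $r$. By Lemma~\ref{lem:simplex}(ii), the complement of the displayed set is a union of $d+2$ half-spaces disjoint from $rB_2^d$. By Lemma~\ref{lem:mass}, this complement has measure at most $C/n$, while $\mu(U_j)\geq c/n$. Thus $E=\bigcup_IE_I$ satisfies
\[
\P(E)\geq\binom{n-k}{d}\Bigl(\frac cn\Bigr)^d\Bigl(1-\frac Cn\Bigr)^{2n}\geq c_1>0
\]
for large $n$, uniformly in $z_0$.

Let $E'$ be the event that $X_1'\in\conv\{X_{k+1},\ldots,X_n\}$. An infinite sample from $\mu$ is almost surely dense in $\R^d$, so its convex hull is $\R^d$. Hence $\P(E')\to1$, and $\P(E\cap E')\geq c_1/2$ for $n\geq n_0(\mu,d)$.

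The points $X_{k+1},\ldots,X_n$ belong to every $Q_\sigma$, the set $S$ is convex, and the points are almost surely in general position. Therefore, almost surely on $E\cap E'$, the pair $(z_0,Q_\sigma)$ is admissible and $X_1'\in Q_\sigma$ for every $\sigma$. By the hypothesis, $A_\tau$ then occurs. Since $\mu$ and $\Psi$ are rotationally invariant, we conclude that $\P(A_\tau\mid X_1=x)\geq c_1/2$ for all $x$ in the shell
\[
\Sigma=\{x:\ r+(3\eta-\delta)h<\|x\|_2<r+(3\eta+\delta)h\}.
\]
By Lemma~\ref{lem:simplex}(i) for $U_0$, both radii of $\Sigma$ lie in $[r,r+h]$. So $\vol_d(\Sigma)\gtrsim r^{d-1}h$, and Lemma~\ref{lem:mass}(i) gives
\[
\P(A_\tau)\gtrsim\mu(\Sigma)\gtrsim\frac1n\Bigl(\frac ra\Bigr)^{d-1}=\frac1n\Bigl(\frac rh\Bigr)^{(d-1)/2}.
\]
It remains to apply Lemma~\ref{lem:coins}.
\end{proof}

\section{Lower bound for the intrinsic volumes}

\begin{proposition}\label{prop:volumes}
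For $1\leq\ell\leq d$, every admissible pair $(z_0,Q)$ satisfies
\[
V_\ell(\conv\{z_0,Q\})-V_\ell(Q)\gtrsim r^{\ell-d}a^{d-1}h.
\]
\end{proposition}

\begin{proof}
Put $K=\conv\{z_0,Q\}$ and let $y\in U_*$. By Lemma~\ref{lem:simplex}(iii), $y$ is a convex combination of $z_0,\ldots,z_d$, and $\langle w,y\rangle<\|y\|_2^2$ for all $w\in F$. It follows that $y\in K$ and $\langle z_0,y\rangle\geq\|y\|_2^2$. Hence $\langle\cdot,y\rangle$ decreases along each ray from $z_0$ through $F$, and so
\[
\langle x,y\rangle<\|y\|_2^2\qquad\text{for all }x\in S\supseteq Q.
\]
If a subspace $L$ contains $y$, then $\langle P_Lx,y\rangle=\langle x,y\rangle$. Thus $y\notin P_LQ$, whereas $y=P_Ly\in P_LK$. We have shown that $U_*\cap L\subseteq P_LK\setminus P_LQ$ for every $L\in G_{d,\ell}$. Since $U_*\subseteq2rB_2^d$, formulas \eqref{eq:kubota} and \eqref{eq:polar} give
\[
V_\ell(K)-V_\ell(Q)\gtrsim\int_{U_*}\|y\|_2^{\ell-d}\,dy\geq(2r)^{\ell-d}\,\omega_d\delta^d\,a^{d-1}h.\qedhere
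\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volumes}]
For $n\geq n_0$, Propositions~\ref{prop:reduction} and~\ref{prop:volumes} yield
\[
\Var\bigl(V_\ell(K_n^\mu)\bigr)\gtrsim r^{2\ell-2d}(rh)^{d-1}h^2\,(r/h)^{(d-1)/2}=r^{2\ell-(d+3)/2}h^{(d+3)/2}.
\]
For the finitely many $n$ with $d+1\leq n<n_0$, it suffices that the variance is positive. This holds because $V_\ell(\conv\{x_1,\ldots,x_n\})$ is a continuous, non-constant function on $(\R^d)^n$ and $\mu^{\otimes n}$ has full support.
\end{proof}

\section{Lower bound for the face numbers}

\begin{proposition}\label{prop:faces}
If $(z_0,Q)$ is admissible, then $z_0$ is stacked on $Q$.
\end{proposition}

\begin{proof}
The shadow $S$ lies on the side of ${\rm aff}(F)$ opposite to $z_0$, and it meets ${\rm aff}(F)$ exactly in $F$. So the simplex $F$ is a facet of $Q$, and $z_0$ is beyond it.

Let $F'$ be another facet, and let $\psi$ be a non-zero affine function with $\psi=0$ on $F'$ and $\psi\leq0$ on $Q$. Choose $x\in F'\setminus F$. Since $x\in S$, we can write $x=z_0+\lambda(w-z_0)$ with $w\in F$ and $\lambda>1$. From $\psi(x)=0$ we get $(\lambda-1)\psi(z_0)=\lambda\psi(w)\leq0$. As $z_0\notin{\rm aff}(F')$, it follows that $\psi(z_0)<0$, that is, $z_0$ is beneath $F'$.
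\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
By Proposition~\ref{prop:faces} and \eqref{eq:stack}, we may take $\tau=1$ in Proposition~\ref{prop:reduction}. This proves the bound for $n\geq n_0$.

For $d+2\leq n<n_0$ we again check that the variance is positive. Consider the configurations in which $x_1,\ldots,x_{d+1}$ span a $d$-simplex with $x_{d+2},\ldots,x_{n-1}$ in its interior. Those with $x_n$ also in the interior form a non-empty open subset of $(\R^d)^n$, and so do those with $x_n$ stacked on the simplex. By \eqref{eq:stack}, $f_\ell$ is larger on the second set than on the first. Both sets have positive probability, since $\mu$ has full support.
\end{proof}

\bigskip

\noindent\textbf{Keywords.} Random polytopes; log-concave measures; variance lower bounds; resampling; intrinsic volumes; face numbers.

\noindent\textbf{Mathematics Subject Classification (2020).} Primary: 60D05; Secondary: 52A22, 60E15.

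\end{document}
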